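\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vsk}{\mathcal V_K^{SU(N)}}
\newcommand{\Vvac}{\mathcal V^{\dagger}_{N,K}}

\begin{document}

\title[The skein and vacua modular functors]{A short proof that the skein and vacua modular functors for $SU(N)$ are isomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen and Ueno showed that the skein-theoretic modular functor of the Witten-Reshetikhin-Turaev TQFT for $SU(N)$ is isomorphic to the modular functor built from the sheaves of vacua of conformal field theory. We give a short proof, in all genera, directly from the axioms of a modular functor. About the two theories it uses only the Pieri rule and the eigenvalues of Dehn twists and of one half twist.
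\end{abstract}

\maketitle

\section{Introduction}

Witten's quantum Chern-Simons theory \cite{Wi} for $SU(N)$ at level $K$ has a combinatorial and a geometric realization. The combinatorial one is the TQFT of Reshetikhin and Turaev \cite{RT,Tu}, for which skein models were given in \cite{BHMV,Bl}. We write $\Vsk$ for the modular functor of Blanchet's model. The geometric one is the vacua modular functor $\Vvac$, which Andersen and Ueno \cite{AU2} built from the conformal field theory of Tsuchiya, Ueno and Yamada \cite{TUY}. The purpose of this paper is to give a short proof of the main theorem of \cite{AU4}.

\begin{theorem}[Andersen-Ueno]\label{Main}
For all $N\geq 2$ and $K\geq 1$ there is an isomorphism of modular functors
\[ I_{N,K}:\Vsk\longrightarrow\Vvac . \]
Thus the two vector spaces of every labeled marked surface are identified, compatibly with morphisms, disjoint unions and glueing.
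\end{theorem}

The definition of $\Vsk$ involves normalizations that are left implicit in \cite{AU4}: a square root of the global dimension, and an identification of each label $\mu^\dagger$ with the dual of $\mu$. They affect certain constants $\kappa$ and $r_\mu$, defined in Section \ref{MF}, which any isomorphism preserves. Theorem \ref{Main} therefore has to refer to normalizations for which these constants are those of $\Vvac$. We prove that such normalizations exist and that the theorem holds for all of them.

Both functors satisfy three conditions on spheres with at most three marked points. We call a modular functor which satisfies them \emph{of type $(N,K)$} (Definition \ref{type}), and we prove the following uniqueness theorem.

\begin{theorem}\label{Unique}
Let $V$ and $W$ be modular functors of type $(N,K)$.
\begin{enumerate}
\item[(i)] We have $\kappa(V)=\pm\kappa(W)$, and the glueing maps of $V$ can be rescaled so that $r_\mu(V)=r_\mu(W)$ for all $\mu$.
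\item[(ii)] If $\kappa(V)=\kappa(W)$ and $r_\mu(V)=r_\mu(W)$ for all $\mu$, then $V$ and $W$ are isomorphic.
\end{enumerate}
\end{theorem}

The main idea is to use one operator throughout, the one which pushes a point labeled $\Box$ around a curve. It is a quotient of two Dehn twists, so its eigenvalues are known. On spheres these eigenvalues determine the braid group representations, and Schur's lemma then gives the isomorphism in genus zero. On an arbitrary surface we create $N$ points labeled $\Box$ next to a curve. The Dehn twist in the curve becomes a symmetric polynomial in the $N$ pushes, and pushes can be computed in genus zero. This gives the isomorphism in all genera.

The proof in \cite{AU4} combines Kanie's determination of the monodromy of the Knizhnik-Zamolodchikov equation \cite{Ka}, Wenzl's analysis of Markov traces \cite{We}, and the theorem of \cite{AU3} that genus zero data determine a modular functor. One can also go through tensor categories. One first shows that conformal blocks give a modular category \cite{BK,EP,DW}. One identifies this category by the theorem of Kazhdan, Lusztig and Finkelberg \cite{KL,Fi} or by the classification of Kazhdan and Wenzl \cite{KW}; see \cite{CGP,CGY} for recent work. Finally one applies \cite{AU3} or \cite{BW}. We use none of these theorems, and we need neither rigidity, nor the $S$-matrix, nor a presentation of the mapping class groups.

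Several of our ideas come from this earlier work. Reaching general labels through the label $\Box$ is the strategy of \cite{AU4}, and the use of $N$ boxes as a copy of the vacuum is central to \cite{KW} and \cite{Bl}. The modules in Section \ref{Hecke} are Wenzl's, and we analyze them with Jucys-Murphy elements in the manner of Okounkov and Vershik \cite{OV}. In \cite{AU3} Dehn twists are reduced to genus zero by means of curve operators. Symmetric functions of Murphy elements were related to curve operators by Morton \cite{Mo}, and closed paths of dominant weights appear in the work of Jordan and Vazirani \cite{JV}. What we add is the normalization in Lemma \ref{norm}, which leaves only one constant per label to be fixed in genus zero, and the use of Lemma \ref{poly} in place of the $S$-matrix.

Section \ref{MF} recalls the axioms and defines type $(N,K)$. In Section \ref{two} we check the definition for the two theories and deduce Theorem \ref{Main} from Theorem \ref{Unique}. Section \ref{Hecke} treats the braid group representations. The genus zero isomorphism is constructed in Section \ref{zero}, and it is extended to all genera in Section \ref{high}.

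\section{Modular functors}\label{MF}

\subsection{The axioms}
We use Walker's axioms \cite{Wa} in the form of \cite{AU2,AP}. Labels are taken from a finite set with an involution $\dagger$ and an element $0=0^\dagger$. A \emph{surface} $\Si$ is always a labeled marked surface. It is closed and oriented, and it has a finite set $P$ of marked points, each with a tangent direction and a label $\lambda(p)$. It also has a Lagrangian $L\subset H_1(\Si,\Z)$, which is a sum of Lagrangians of the components.

A morphism $(f,s):\Si_1\to\Si_2$ consists of an integer $s$ and an isotopy class of orientation preserving diffeomorphisms $f$ which respect marked points, directions and labels. Morphisms compose by
\begin{equation}\label{comp}
(f_2,s_2)(f_1,s_1)=\bigl(f_2f_1,\ s_1+s_2-w(f_2f_1L_1,f_2L_2,L_3)\bigr).
\end{equation}
Here $w$ is Wall's signature cocycle. It vanishes when two of its arguments agree, and it is $\pm1$ on three distinct Lagrangians of a torus. A diffeomorphism $f$ acts as the morphism $(f,0)$.

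Given an ordered pair of marked points of $\Si$, the glued surface $\Si_c$ is obtained by blowing up both points and identifying the two circles so that the directions match. Its Lagrangian is spanned by the new circle and by lifts of the classes in $L$.

A \emph{modular functor} $X$ is a functor from surfaces to finite dimensional complex vector spaces with the following structure and properties.
\begin{enumerate}
\item[MF1] Disjoint unions are taken to tensor products, naturally, associatively and symmetrically.
\item[MF2] There are glueing maps $G_\mu:X(\Si;\mu,\mu^\dagger)\to X(\Si_c)$, where $\mu,\mu^\dagger$ label the glued points, and $\bigoplus_\mu G_\mu$ is an isomorphism. They are compatible with morphisms and disjoint unions, and glueings at different pairs commute.
\item[MF3] The space $X(\emptyset)$ is a line.
\item[MF4] The space of a sphere with one marked point is a line for the label $0$, and is zero otherwise.
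\item[MF5] The space of a sphere with two marked points is a line for labels $\mu,\mu^\dagger$, and is zero otherwise.
\end{enumerate}
An isomorphism of modular functors is a family of linear isomorphisms which commutes with morphisms and with the maps in MF1 and MF2.

A \emph{decomposition} of $\Si$ is a finite family of disjoint oriented simple closed curves in $\Si-P$ which span $L$ and cut $\Si$ into pieces of genus zero. If we cut along some of these curves and collapse the new boundary circles to points, we recover $\Si$ by glueing. So $X(\Si)$ is a direct sum over the labelings of the cut curves. This is called \emph{factorization}. The orientation of a curve orders the two new points. Their directions come from a base point on the curve, which can be moved by an isotopy and will be suppressed.

\subsection{The normalizing constants}
By MF1 and MF3 the morphism $(\id,1)$ acts on all the spaces $X(\Si)$ by one scalar $\kappa(X)$.

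Take two spheres, each with two points labeled $\mu$ and $\mu^\dagger$. Glue the point labeled $\mu$ on the first to the point labeled $\mu^\dagger$ on the second. The two orderings of this pair give isomorphisms $G_\mu$ and $G_{\mu^\dagger}$ between the same two lines. We define $r_\mu(X)$ by $G_{\mu^\dagger}=r_\mu(X)G_\mu$.

Isomorphic functors have the same $\kappa$ and $r_\mu$. To \emph{rescale} $X$ is to replace each $G_\mu$ by $h_\mu G_\mu$, with non-zero constants $h_\mu$. The result is a modular functor with the same $\kappa$, and $r_\mu$ is multiplied by $h_{\mu^\dagger}/h_\mu$.

\subsection{Modular functors of type $(N,K)$}
For real $a$ put $q^a=\exp(2\pi i a/(N+K))$, and let $z=q^{1/2}-q^{-1/2}\neq0$. The label set $\Gamma_{N,K}$ consists of the Young diagrams with fewer than $N$ rows and at most $K$ columns. The involution is duality of $SU(N)$-representations. A marked point labeled $\Box$ is called a \emph{box point}.

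Call a diagram $\mu=(\mu_1\geq\dots\geq\mu_N\geq0)$ \emph{admissible} if $\mu_1-\mu_N\leq K$. Deleting its columns of height $N$ gives a label. For labels $\mu,\nu$ we write $\mu\to\nu$ if adding a box to $\mu$ can give an admissible diagram with label $\nu$. The row of this box is then unique. The numbers
\[ x_i(\mu)=\mu_i-i-\frac{|\mu|}{N}+\frac{N+1}{2},\qquad 1\leq i\leq N, \]
depend only on the label of $\mu$, and they determine it. They satisfy
\begin{equation}\label{alcove}
x_1>\dots>x_N>x_1-(N+K),\qquad x_1+\dots+x_N=0 .
\end{equation}
Put $\theta_\mu=q^{(|x(\mu)|^2-|x(0)|^2)/2}=\theta_{\mu^\dagger}$. If $\mu\to\nu$ adds a box to row $i$, then $x(\nu)=x(\mu)+e_i-\frac1N(1,\dots,1)$, and hence
\begin{equation}\label{ratio}
\theta_\nu/\theta_\mu=q^{x_i(\mu)+(N-1)/2N}.
\end{equation}

\begin{definition}\label{type}
A modular functor with label set $\Gamma_{N,K}$ is \emph{of type $(N,K)$} if the following hold.
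\begin{enumerate}
\item[(A)] The space of a sphere with three points labeled $\mu,\Box,\nu^\dagger$ is a line if $\mu\to\nu$, and is zero otherwise.
\item[(B)] On a sphere with two points labeled $\mu,\mu^\dagger$, the positive Dehn twist in the curve separating them acts by $\theta_\mu$.
\item[(C)] On a sphere with three points labeled $\Box,\Box,\nu^\dagger$, let $\sigma$ be the positive half twist which exchanges the first two points and keeps their directions parallel. Then $\tau=q^{1/2N}\sigma$ satisfies $\tau-\tau^{-1}=z$.
\end{enumerate}
\end{definition}

By factorization, (C) then holds for the half twist of two box points on any surface. Likewise (B) shows that the Dehn twist $T_\gamma$ in a curve of a decomposition acts by $\theta_\mu$ on the summand where $\gamma$ has label $\mu$.

\section{The skein and the vacua modular functors}\label{two}

That $\Vsk$ is a modular functor is proved in \cite{Bl,Tu,AP}, and that $\Vvac$ is one is the main result of \cite{AU2}. We keep the orientation conventions of \cite{AU4}.

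\begin{proposition}\label{both}
Both $\Vsk$ and $\Vvac$ are of type $(N,K)$.
\end{proposition}

\begin{proof}
On the skein side the spaces of spheres are morphism spaces in Blanchet's category, and diffeomorphisms act by framed braids. We use \cite[Sections 1 and 2]{Bl}. The branching formula splits $\mu\otimes\Box$ into the diagrams with one more box, each occurring once. A diagram with $K+1$ columns is negligible, and a column of height $N$ is isomorphic to the unit. This is (A). The framing coefficient of $\mu$ is $q^{(N|\mu|-|\mu|^2/N)/2+c(\mu)}$, where $c(\mu)$ is the sum of the contents (column minus row) of the boxes. By \eqref{ratio} this equals $\theta_\mu$, which is (B). Condition (C) is the defining skein relation.

On the vacua side the ghost factor plays no role on spheres. There the functor is given by the spaces of vacua with the Knizhnik-Zamolodchikov connection \cite{TUY,Ue}. A three-point space consists of the $\mathfrak{sl}_N$-invariant trilinear forms which vanish on triples of components, for the $\mathfrak{sl}_2$ of the highest root, whose spins add up to more than $K$ \cite{Be}. In (A) the spins are at most $K/2$, $1/2$ and $K/2$, and an invariant form vanishes on them unless their sum is an integer. So the condition is empty, and (A) is the classical Pieri rule.

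A full turn of the coordinate at a point labeled $\mu$ acts by $e^{2\pi i\Delta_\mu}$, where
\[ \Delta_\mu=\frac{|x(\mu)|^2-|x(0)|^2}{2(N+K)} \]
is the conformal weight. This is (B). In (C) the flat section is a constant tensor times a power of the difference of the two points, and the half twist acts by $\pm e^{\pi i(\Delta_\nu-2\Delta_\Box)}$. The sign is $+$ when $\nu$ is the symmetric square and $-$ when it is the exterior square. These numbers are $q^{(N-1)/2N}$ and $-q^{-(N+1)/2N}$, so $\tau$ acts by $q^{1/2}$ or $-q^{-1/2}$. This is (C), a standard computation which is also found in \cite{Ka,Ue}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, given Theorem \ref{Unique}]
The construction of $\Vsk$ in \cite{Tu,AP} uses a square root $D$ of the global dimension and isomorphisms $\mu^\dagger\cong\mu^*$. The scalar $\kappa$ is the quotient of $D$ and a Gauss sum, so it changes sign with $D$. The isomorphisms enter only through the glueing maps, one for each $G_\mu$, so varying them realizes every rescaling. By Proposition \ref{both} and Theorem \ref{Unique}(i), these choices can be made so that $\kappa$ and all $r_\mu$ agree with those of $\Vvac$. For every such choice Theorem \ref{Unique}(ii) gives the isomorphism.
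\end{proof}

From now on $V$ and $W$ are modular functors of type $(N,K)$, and $X$ stands for either of them.

\section{The representations of the Hecke algebra}\label{Hecke}

\subsection{Pushing a box point}
Let $\gamma_0,\dots,\gamma_n$ be parallel curves in a decomposition of a surface. Suppose that between $\gamma_{k-1}$ and $\gamma_k$ there is exactly one marked point, and that it is a box point. Put
\[ y_k=T_{\gamma_k}T_{\gamma_{k-1}}^{-1},\qquad Y_k=q^{(2k-1-N)/2N}X(y_k). \]
The diffeomorphism $y_k$ pushes the $k$th point once around the annulus. It becomes isotopic to the identity when the marked points are forgotten.

Factorize along all the $\gamma_k$, and let $\mu^k$ be the label of $\gamma_k$ as seen from the side of increasing $k$. By (A), only \emph{paths} $\mu^0\to\mu^1\to\dots\to\mu^n$ contribute.

\begin{lemma}\label{eigen}
Suppose that the $k$th step of a path adds a box to row $i$, and that $m$ earlier steps added a box to this row. Then $Y_k$ acts on the summand of the path by $q^{x_i(\mu^0)+m}$.
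\end{lemma}

\begin{proof}
We have $x_i(\mu^{k-1})=x_i(\mu^0)+m-(k-1)/N$. Now apply \eqref{ratio}.
\end{proof}

\subsection{Spheres with box points}
Let $C(n,\lambda)$ be the Riemann sphere with box points at $1,\dots,n$ and the label $\lambda^\dagger$ at $\infty$, with directions along the real axis. The braid group $B_n$ acts on its space. By (C) the action factors through the Hecke algebra $H_n$, with generators $\tau_k=q^{1/2N}\sigma_k$ satisfying $\tau_k-\tau_k^{-1}=z$. We shall use the elementary identity $H_n=H_{n-1}+H_{n-1}\tau_{n-1}H_{n-1}$ \cite[Section 4]{Jo}.

\begin{proposition}\label{irr}
The $B_n$-module $X(C(n,\lambda))$ is non-zero exactly when $n-|\lambda|$ is a non-negative multiple of $N$. For fixed $n$ the non-zero modules are irreducible and pairwise non-isomorphic. Moreover $V(C(n,\lambda))\cong W(C(n,\lambda))$.
\end{proposition}

\begin{proof}
\emph{Paths.} Let $\gamma_0,\dots,\gamma_n$ be nested circles, where $\gamma_k$ encloses the first $k$ points. Factorization splits $X(C(n,\lambda))$ into lines $X_t$, one for each path $t$ from $0$ to $\lambda$. We regard $t$ as a chain of admissible diagrams $\emptyset=t_0\subset\dots\subset t_n$ with $|t_k|=k$. A non-empty admissible diagram stays admissible when we remove the last box of the lowest of its longest rows. So every admissible diagram ends such a chain, and the first assertion follows.

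The Dehn twist in $\gamma_k$ is the full twist of $k$ strands times the twists at the first $k$ points. Hence
\[ Y_k=q^{(N-1)/2}\,\tau_{k-1}\cdots\tau_2\tau_1^2\tau_2\cdots\tau_{k-1},\qquad Y_{k+1}=\tau_kY_k\tau_k . \]
By Lemma \ref{eigen}, $Y_k$ acts on $X_t$ by $q^{c_k+(N-1)/2}$, where $c_k$ is the content of the $k$th box. Given $t_{k-1}$, different rows give different eigenvalues, by \eqref{alcove}. So the eigenvalues of $Y_1,\dots,Y_n$ determine $t$. It follows that modules with different $\lambda$ are not isomorphic, and that any $B_n$-isomorphism $V(C(n,\lambda))\to W(C(n,\lambda))$ takes $V_t$ to $W_t$.

\emph{The matrix of $\tau_k$.} The half twist $\sigma_k$ is supported away from the $\gamma_j$ with $j\neq k$, so it changes only $t_k$. Thus $\tau_kX_t\subset X_t\oplus X_{t'}$, where $t'$ adds the $k$th and $(k+1)$st boxes in the other order. The second summand is omitted if $t'$ is not a path. Let $a$ be the diagonal entry of $\tau_k$ at $t$, and put $d=c_{k+1}-c_k$. The diagonal entry of the relation $Y_{k+1}(\tau_k-z)=\tau_kY_k$ gives
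\begin{equation}\label{diag}
a\,(1-q^{-d})=z .
\end{equation}
As $z\neq0$, this determines $a$. So $a$ is the same for $V$ and $W$.

If $t'$ is a path, then the component $X_t\to X_{t'}$ of $\tau_k$ is non-zero. Otherwise $a$ would be an eigenvalue of $\tau_k$, that is, $q^{1/2}$ or $-q^{-1/2}$. Then \eqref{diag} would give $q^d=q^{\pm1}$. But if the two boxes are added to $\nu=t_{k-1}$ in rows $i<j$, then $|d|=\nu_i-\nu_j+j-i$ lies between $1$ and $N+K-1$. The value $1$ would forbid adding to row $j$ first, and the value $N+K-1$ would forbid adding to row $i$ first. Hence $q^d\neq q^{\pm1}$.

\emph{Irreducibility.} We use induction on $n$, the cases $n\leq1$ being trivial. As a $B_{n-1}$-module, $X(C(n,\lambda))$ is the sum of the pairwise non-isomorphic irreducible modules $X(C(n-1,\mu))$, where $\mu$ runs over the possible $t_{n-1}$. A submodule is therefore a sum of some of them.

Let $\mu\neq\mu'$ be two of these diagrams. Then $\mu\cap\mu'$ is admissible, because each inequality defining admissibility can be broken only by removing a box from one particular row. So there are paths $t$ and $t'$ through $\mu\cap\mu'$ which differ only in that $t_{n-1}=\mu$ and $t'_{n-1}=\mu'$. Since $\tau_{n-1}$ has a non-zero component $X_t\to X_{t'}$, a submodule which contains the summand $\mu$ also contains the summand $\mu'$.

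\emph{Comparison.} We again use induction. For $b\in H_{n-1}$ the diagonal entries $b_{tt}$ are the same for $V$ and $W$, since the $B_{n-1}$-isomorphisms between the summands preserve the path lines. For $b,b'\in H_{n-1}$ we have
\[ \operatorname{tr}(b\,\tau_{n-1}b')=\operatorname{tr}(\tau_{n-1}b'b)=\sum_t(\tau_{n-1})_{tt}\,(b'b)_{tt}, \]
because $b'b$ preserves $t_{n-1}$ and $\tau_{n-1}$ changes nothing else. So the two irreducible $H_n$-modules have the same character, and they are isomorphic.
\end{proof}

\section{The genus zero isomorphism}\label{zero}

\subsection{The isomorphism for box spheres and caps}
A \emph{box sphere} is a sphere all of whose marked points are box points. A \emph{cap for $\lambda$} is a sphere with a distinguished marked point $\infty$ which is diffeomorphic to some $C(n,\lambda)$. Diffeomorphisms of caps are required to respect the distinguished points.

The spaces $X(C(0,0))$ and $X(C(N,0))$ are lines, and we fix an isomorphism between them. Let $U$ be a parametrized disc without marked points in a surface $\Si$. Let $\Si^+$ be $\Si$ with $N$ box points inserted in $U$. Factorize both surfaces along $\partial U$. For $\Si$ only the label $0$ occurs, so the fixed isomorphism gives an injection
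\[ \eps:X(\Si)\longrightarrow X(\Si^+). \]
Its image is the summand where $\partial U$ has label $0$. By MF2 it commutes with glueings away from $U$, and with morphisms if these carry the disc along.

\begin{lemma}\label{norm}
There are isomorphisms $\psi(C):V(C)\to W(C)$ for all caps $C$, and $J(S):V(S)\to W(S)$ for all box spheres $S$, which commute with diffeomorphisms and with $\eps$.
\end{lemma}

\begin{proof}
Choose a $B_n$-isomorphism $\psi_{n,\lambda}$ on each $C(n,\lambda)$. The mapping class group of this cap is generated by $B_n$ and the twists at the box points, which act by $\theta_\Box$. So $\psi_{n,\lambda}$ commutes with the whole group, and it can be transported unambiguously to all diffeomorphic caps.

Let $C=C(n,\lambda)$ have non-zero space. By Proposition \ref{irr}, the image of $\eps$ in $X(C^+)$ is an isotypic component for the braid group of $U$. Hence $\psi(C^+)$ maps $\eps V(C)$ onto $\eps W(C)$. The isomorphism $\eps^{-1}\psi(C^+)\eps$ commutes with $B_n$, whose elements can be supported away from $U$. By Schur's lemma it is a non-zero multiple of $\psi(C)$. We multiply the $\psi_{n+N,\lambda}$ by constants, inductively in $n$, so that these multiples are $1$. Any two parametrized discs in $C-P$ are related by a diffeomorphism, so the choice of $U$ does not matter.

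A box sphere with $n$ points is the glueing of $C(n,0)$ and $C(0,0)$. Its space is therefore isomorphic to $X(C(n,0))$ as a $B_n$-module, and the same argument produces $J$.
\end{proof}

\subsection{The isomorphism for general labels}
Let $\Si$ be a sphere with arbitrary labels, and let $A\subset P$ contain all marked points that are not box points. For each $p\in A$ choose a cap $C_p=C(n_p,\lambda(p))$ with non-zero space, and glue it to $\Si$ at the pair $(p,\infty)$. We call this \emph{capping} $A$. The result is a box sphere $S$, and
\[ X(S)=\bigoplus_{\mu:A\to\Gamma_{N,K}}X(\Si;\mu)\otimes\bigotimes_{p\in A}X(C(n_p,\mu(p))). \]
By Proposition \ref{irr} this is the isotypic decomposition for $\prod_pB_{n_p}$, and $J(S)$ commutes with this group. By Schur's lemma there is a unique isomorphism $I_A(\Si):V(\Si)\to W(\Si)$ such that
\begin{equation}\label{defI}
J(S)\,G=G\,\Bigl(I_A(\Si)\otimes\bigotimes_{p\in A}\psi(C_p)\Bigr).
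\end{equation}
Here and below $G$ denotes the appropriate composite of glueing maps. It is always injective.

\begin{lemma}\label{cap}
The isomorphism $I_A(\Si)$ does not depend on the caps. It commutes with $\eps$ and with diffeomorphisms which respect $A$. If $\Si'$ is obtained by capping a subset $A'\subset A$, then
\begin{equation}\label{trans}
I_{A-A'}(\Si')\,G=G\,\Bigl(I_A(\Si)\otimes\bigotimes_{p\in A'}\psi(C_p)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Apply $\eps$ to \eqref{defI}, using a disc in $C_p$. It commutes with $J$, $G$ and $\psi$. So the same $I_A(\Si)$ satisfies \eqref{defI} when $n_p$ is replaced by $n_p+N$. All allowed values of $n_p$ are related by such steps, which proves independence. Using a disc in $\Si$ instead, we see that $I_A$ commutes with $\eps$. A diffeomorphism which respects $A$ extends by the identity over the caps, and $J$ commutes with the extension. Finally, \eqref{trans} becomes \eqref{defI} when we cap the points of $A-A'$, since glueings commute.
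\end{proof}

We put $I(\Si)=I_P(\Si)$. For disconnected surfaces of genus zero we take the tensor product over the components.

\subsection{Compatibility with glueing in genus zero}

\begin{proposition}\label{glue}
There are non-zero constants $h_\mu$ with the following property. If $\Si$ is the glueing of spheres $\Si_1$ and $\Si_2$ at a pair $(p_1,p_2)$ labeled $(\mu,\mu^\dagger)$, then
\begin{equation}\label{h}
h_\mu\,I(\Si)\,G_\mu=G_\mu\,\bigl(I(\Si_1)\otimes I(\Si_2)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $C$ be a cap for $\mu$ with non-zero space. Both $I_{\{\infty\}}(C)$ and $\psi(C)$ commute with braids, so they are proportional. Both commute with $\eps$, so the factor does not depend on the number of box points. Thus $I_{\{\infty\}}(C)=h_\mu\psi(C)$, where $h_\mu$ depends only on $\mu$.

Now cap all marked points other than $p_1$ and $p_2$. Then $\Si_i$ becomes a cap $C_i$ with distinguished point $p_i$, and $\Si$ becomes a box sphere $S$. Since $C_2$ is a cap for $\mu$, the glueing of $C_1$ and $C_2$ is a capping of $p_1$. We may assume that $C_2$ has non-zero space, for otherwise $V(\Si_2)=0$. By \eqref{defI},
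\[ h_\mu J(S)\,G_\mu=h_\mu G_\mu\bigl(I_{\{p_1\}}(C_1)\otimes\psi(C_2)\bigr)=G_\mu\bigl(I_{\{p_1\}}(C_1)\otimes I_{\{p_2\}}(C_2)\bigr). \]
Precompose this with the glueing maps of the other caps. Apply \eqref{defI} on the left and \eqref{trans} on the right. After cancelling the injective glueing maps of these caps and their factors $\psi(C_p)$, we obtain \eqref{h}.
\end{proof}

\begin{theorem}\label{g0}
The functor $V$ can be rescaled so that $r_\mu(V)=r_\mu(W)$ for all $\mu$. Whenever these equalities hold, there are isomorphisms $I(\Si):V(\Si)\to W(\Si)$ for all surfaces of genus zero which commute with diffeomorphisms, disjoint unions, and all glueings between distinct components.
\end{theorem}

\begin{proof}
Apply \eqref{h} to the two glueings which define $r_\mu$. This gives
\[ h_{\mu^\dagger}\,r_\mu(V)=h_\mu\,r_\mu(W), \]
so rescaling $V$ by the $h_\mu$ proves the first claim. If $r_\mu(V)=r_\mu(W)$ for all $\mu$, then $h_\mu=h_{\mu^\dagger}$. We can then choose $c_\mu$ with $c_\mu c_{\mu^\dagger}=h_\mu^{-1}$. Multiplying each $I(\Si)$ by $\prod_{p\in P}c_{\lambda(p)}$ removes the constants from \eqref{h}.
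\end{proof}

\section{Dehn twists and the higher genus isomorphism}\label{high}

Rescaling affects neither $\kappa$ nor the type. So in the rest of the proof of Theorem \ref{Unique} we may assume that $r_\mu(V)=r_\mu(W)$ for all $\mu$. We fix $I$ as in Theorem \ref{g0}.

\subsection{The isomorphism of a decomposition}
Let $\E$ be a decomposition of $\Si$. Factorizing along $\E$ and applying $I$ to the pieces defines an isomorphism
\[ I_\E:V(\Si)\longrightarrow W(\Si). \]
A decomposition of a connected surface is a \emph{cut system} if its complement is connected. Every decomposition of a connected surface contains a cut system: omit the curves of a spanning tree of the dual graph.

We use three standard facts about a connected surface \cite{FM}. Call a diffeomorphism \emph{pure} if it fixes each marked point and its direction. Every Lagrangian is spanned by a cut system. Any two cut systems are related by a pure diffeomorphism. The pure mapping classes are generated by Dehn twists.

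\begin{lemma}\label{slide}
\begin{enumerate}
\item[(a)] If $\E\subset\E'$ are decompositions of $\Si$, then $I_\E=I_{\E'}$.
\item[(b)] If a diffeomorphism $f:\Si\to\Si'$ takes $L$ to $L'$, then $W(f)I_\E=I_{f\E}V(f)$.
\item[(c)] For a cut system $\alpha$, the map $I_\alpha$ is unchanged by reversing curves of $\alpha$, and by isotopies of $\alpha$ which may cross the marked points.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves of $\E'-\E$ lie in pieces of genus zero, where $I$ commutes with glueing. Since glueings commute with each other, this gives (a). Part (b) holds because $I$ and the glueing maps commute with diffeomorphisms. In particular, isotopies in $\Si-P$ do not change $I_\E$.

A generic isotopy moves one curve across one marked point at a time. Up to isotopy in $\Si-P$, such a move replaces a curve of $\alpha$ by a disjoint parallel curve $\gamma$. The same is true of a reversal. In both cases the old and the new cut system are contained in the decomposition $\alpha\cup\{\gamma\}$, so (c) follows from (a).
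\end{proof}

\subsection{Dehn twists as polynomials in pushes}
Let $\gamma$ belong to a decomposition of $\Si$. Form $\Si^+$ using a disc $U$ in a collar of $\gamma$, and let $\gamma_0,\gamma_N$ be the boundary curves of the collar. Separate the $N$ new box points by parallel curves $\gamma_1,\dots,\gamma_{N-1}$. As in Section \ref{Hecke} we get commuting operators $Y_1,\dots,Y_N$ on $X(\Si^+)$.

\begin{lemma}\label{poly}
There is a symmetric polynomial $F$, depending only on $N$ and $K$, such that
\[ F(Y_1,\dots,Y_N)\,\eps=\eps\,X(T_\gamma). \]
\end{lemma}

\begin{proof}
By \eqref{alcove}, the points $x(\mu)/(N+K)$ lie in the fundamental alcove of $SU(N)$, which parametrizes the conjugacy classes. So the multisets $\{q^{x_1(\mu)},\dots,q^{x_N(\mu)}\}$ are distinct for distinct labels. By interpolation in the elementary symmetric functions, there is a symmetric $F$ with
\[ F(q^{x_1(\mu)},\dots,q^{x_N(\mu)})=\theta_\mu\qquad\text{for all }\mu\in\Gamma_{N,K}. \]

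Let $v\in X(\Si)$ lie in the summand where $\gamma$ has label $\mu$. In $\Si$ the curves $\gamma_0$ and $\gamma_N$ are both parallel to $\gamma$, and $\eps$ commutes with factorization along them. Hence $\eps v$ lies in the sum of the summands of paths with $\mu^0=\mu^N=\mu$. A path of length $N$ from $\mu$ to itself adds exactly one box to each row. By Lemma \ref{eigen}, the eigenvalues of $Y_1,\dots,Y_N$ on its summand are $q^{x_1(\mu)},\dots,q^{x_N(\mu)}$ in some order. So $F(Y_1,\dots,Y_N)\eps v=\theta_\mu\eps v$.
\end{proof}

Now let $\Si$ be connected, and let $\gamma$ be any simple closed curve in $\Si-P$. Choose a Lagrangian $L'$ such that $\gamma$ belongs to a decomposition of $(\Si,L')$. Put
\[ u=(\id,0):(\Si,L)\to(\Si,L'),\qquad \widetilde T_\gamma=u^{-1}(T_\gamma,0)\,u . \]
Thus $\widetilde T_\gamma$ is an automorphism of $\Si$ which lifts $T_\gamma$.

\begin{proposition}\label{twist}
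For every cut system $\alpha$ of $\Si$, the map $I_\alpha$ commutes with $\widetilde T_\gamma$.
\end{proposition}

\begin{proof}
Form $\Si^+$ as above, with $U$ disjoint from $\alpha$. The pushes $y_k$ act trivially on the homology of the closed surface, so \eqref{comp} gives $u^{-1}(y_k,0)u=(y_k,0)$. Also $u$ commutes with $\eps$. Lemma \ref{poly} for $L'$ therefore gives
\[ F(Y_1,\dots,Y_N)\,\eps=\eps\,X(\widetilde T_\gamma), \]
where $Y_k$ is now defined by the action of $(y_k,0)$ on $X(\Si^+,L)$.

Let $I_\alpha^+$ be the isomorphism which $\alpha$ defines on $\Si^+$. The cut systems $y_k\alpha$ and $\alpha$ are isotopic when the marked points are forgotten. By Lemma \ref{slide}(b) and (c), $I_\alpha^+$ commutes with every $Y_k$. By Lemma \ref{slide}(a) we may add $\partial U$ to $\alpha$. Since $X(C(0,0))$ and $X(C(N,0))$ are lines, this shows that $\eps I_\alpha=c\,I^+_\alpha\eps$ for some scalar $c$. Hence
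\[ \eps\,I_\alpha V(\widetilde T_\gamma)=c\,I_\alpha^+F(Y)\,\eps=c\,F(Y)\,I_\alpha^+\eps=F(Y)\,\eps\,I_\alpha=\eps\,W(\widetilde T_\gamma)I_\alpha , \]
and $\eps$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{Unique}}
(i) By Theorem \ref{g0}, only the statement about $\kappa$ remains. Take a torus without marked points, whose spaces are non-zero by MF2 and MF5. Let $\alpha$ and $\beta$ be curves meeting once, and let $\alpha$ span $L$. By \eqref{comp} we have $\widetilde T_\alpha=(T_\alpha,0)$ and $\widetilde T_\beta=(T_\beta,\pm1)$, and then
\[ (\widetilde T_\alpha\widetilde T_\beta\widetilde T_\alpha)^2=(T_\alpha T_\beta T_\alpha,\pm1)^2=(\iota,\pm2), \]
where $\iota$ is the elliptic involution. By Proposition \ref{twist}, $I_\alpha$ commutes with this morphism. Since $\iota$ reverses $\alpha$, Lemma \ref{slide} shows that $I_\alpha$ also commutes with $(\iota,0)$. So it commutes with $(\id,2)$, and $\kappa(V)^2=\kappa(W)^2$.

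(ii) Assume that $\kappa(V)=\kappa(W)$, and let $\Si$ be connected. If $f$ is pure, then $(f,s)$ is a product of morphisms $\widetilde T_\gamma^{\pm1}$ and $(\id,\pm1)$. So $I_\alpha$ commutes with $(f,s)$. Given two cut systems $\alpha,\alpha'$ of $\Si$, choose a pure $f$ with $f\alpha=\alpha'$. It preserves $L$, and Lemma \ref{slide}(b) gives
\[ I_{\alpha'}=W(f)\,I_\alpha\,V(f)^{-1}=I_\alpha . \]
By Lemma \ref{slide}(a), $I_\E$ is therefore independent of the decomposition $\E$. The same follows for disconnected surfaces by taking tensor products. We define $I(\Si)=I_\E$. This is compatible with disjoint unions by construction.

Let $(f,s):\Si\to\Si'$ be a morphism of connected surfaces. Choose a pure diffeomorphism $g$ of $\Si$ with $fgL=L'$. Then $(f,s)$ is the composite of $(fg,0)$ and an automorphism $(g^{-1},s')$ of $\Si$. The map $I$ commutes with the former by Lemma \ref{slide}(b), and with the latter by the previous paragraph. By MF1 it commutes with all morphisms.

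Finally, let $\Si_c$ be a glueing of an arbitrary surface $\Si$, and let $\E$ be a decomposition of $\Si$. Adding the glueing circle to $\E$ gives a decomposition $\E_c$ of $\Si_c$ with the same pieces. Since glueings commute, $I_{\E_c}G_\mu=G_\mu I_\E$ for every $\mu$. So $I$ is an isomorphism of modular functors. This proves Theorem \ref{Unique}, and with it Theorem \ref{Main}. \qed

\end{document}
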